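\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{\bf Multiphoton interference and the most transparent lossy beam splitter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
If single photons enter separate ports of any passive linear device, and $\bar K$ of them are absorbed on average, the probability that all survive is at most $2^{-\bar K}$. The only absorbing element which reaches this limit is the 50\% absorbing ``lossless lossy'' beam splitter. A second sharp limit holds for arbitrary independent inputs. For number states it is reached exactly when interference forbids one photon absorption, and two photon absorption cannot then be forbidden as well.

\section{Introduction}

A beam splitter which absorbs light supports interference effects that a lossless one does not \cite{BJGL}. The clearest example is the 25/25 beam splitter studied by Jeffers \cite{J}, with transmission and reflection coefficients $t=\pm r=1/2$. For the upper sign the sum and difference of the two arms, $\hat c$ and $\hat d$, obey
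\begin{equation}
\hat c_{out}=\hat c_{in},\qquad \hat d_{out}=\hat f_d ,
\end{equation}
where $\hat f_d$ is a noise operator. Light sent into one arm suffers 50\% loss, but light in the mode $c$ suffers none. One photon in each arm is a superposition of two photons in $c$ and two in $d$. The pair therefore survives with probability $1/2$, twice the value for independent particles, and a photon is never absorbed on its own.

The first effect is now part of the subject of coherent perfect absorption \cite{CGCS}. Its one and two photon forms have been observed \cite{Roger,Vest,Lyons}, and the theory has been extended to other states \cite{Vetlugin} and to devices with many ports \cite{TRS,HL}. Those theories give the output of a specified device. Here the question is how large the effects can be in {\em any} device, for any number of photons. With entangled inputs the answer is trivial, since all of the light can be prepared in a transparent mode. We therefore suppose that each port has its own independent source.

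For $N$ single photons the probability $P_0$ that none is absorbed is a permanent, $\per(1-B)$, where $0\le B\le1$ is the absorption matrix. The same quantity is the generalised bunching probability of boson sampling \cite{Shch,SNC}. Its maximum is known to be $N!/N^N$ when only one mode is passed \cite{AH}. For a general device with mean loss $\epsilon=\tr B/N$, Ebrahimnejad, Nagda and Oveis Gharan proved that $P_0\le(1-\epsilon^2/20)^N$, and conjectured that $\epsilon^2$ can be replaced by a multiple of $\epsilon$ \cite{ENO}. The phase-space estimator of Lim and Oh gives $P_0\le(4/e)^N/\det(1+B)$ \cite{LO}, and Anari and Ebrahimnejad have recently found a variational bound \cite{AE}. If $B$ is a projector and every port has 50\% loss, these three bounds are about $0.99^N$, $1.04^N$ and $0.96^N$. There is also a recent sharp bound for permanents of given rank \cite{Lavi}, attained by block matrices like those met below. It is normalised by absolute row and column sums, however, and these can be large in a passive device.

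The main result of this paper is
\begin{equation}\label{main}
P_0=\per(1-B)\le\frac1{\det(1+B)}\le2^{-\bar K},
\end{equation}
where $\bar K=\tr B$ is the mean number of photons absorbed.\footnote{The first inequality is written, without proof, in a commented-out line of the arXiv source file of \cite{ENO}. That paper asserts only the weaker bound quoted above.} This proves the conjecture of \cite{ENO} with the best possible constant and removes the factor $(4/e)^N$. In the example it gives $2^{-N/2}\approx0.71^N$, which is attained by a bank of 25/25 beam splitters and by nothing else. After proving (\ref{main}) we derive a second limit, valid for all product inputs, and use it to find every device which forbids one photon absorption from number states.

The pattern of the proofs is borrowed from Ball's two bounds on sections of a cube \cite{Ball}. The Brascamp--Lieb inequality is applied once to the absorbed modes and once to the transmitted ones, and large coordinates are removed by induction.

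\section{The lossy multiport}

Consider a passive device in which $M$ input ports are illuminated. In discrete-mode form \cite{BJGL,J,HL},
\begin{equation}
\hat a_{k,out}=\sum_{j=1}^M S_{kj}\hat a_j+\hat f_k ,
\end{equation}
where the noise modes, which include any unused inputs, are unexcited. Define
\begin{equation}
A=S^\dagger S,\qquad B=1-A,\qquad \tau_j=A_{jj}.
\end{equation}
Passivity means that $0\le A\le1$, and $\tau_j$ is the fraction of the light which survives when port $j$ is used alone. Devices with the same $A$ differ only by a lossless network at the output. We shall not distinguish between them, nor between devices which differ by input phase shifts or by the labelling of the ports. The 25/25 beam splitter has $A=J_2/2$, where $J_m$ is the $m\times m$ matrix of ones. The device with $S=A=J_m/m$ will be called the balanced $m$-port. It passes the symmetric superposition of its inputs and absorbs the others.

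Let $u_j$ and $v_j$ be the columns of $S$ and of $B^{1/2}$. When the absorber is included the evolution is unitary, and
\begin{equation}\label{UV}
\hat a_j^\dagger\rightarrow U_j+V_j .
\end{equation}
Here $U_j$ is the linear combination of output creation operators with coefficients $u_j$, and $V_j$ is the combination of absorber creation operators with coefficients $v_j$. Let $P_k$ be the probability that exactly $k$ photons are absorbed. The photon counting formula gives
\begin{equation}\label{G}
G(z)=\sum_kP_kz^k=\bigl\langle:\exp[-(1-z)\hat a^\dagger B\hat a]:\bigr\rangle ,\qquad 0\le z\le1 .
\end{equation}
With one photon in each port this is $\per(1-(1-z)B)$, so that $P_0=\per A$ and $\bar K=\tr B$.

Write $\E_D$ for the average over a circular complex Gaussian vector $g$ with zero mean and covariance $\E_D\,gg^\dagger=D$. We need the Gaussian form of the Brascamp--Lieb inequality \cite{BL,CDP}. If $0\le D\le c$ for a number $c$, and every $D_{jj}>0$, then for nonnegative measurable functions $f_j$
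\begin{equation}\label{BL}
\E_D\prod_jf_j(g_j)\le\prod_j\bigl[\E_D f_j(g_j)^{p_j}\bigr]^{1/p_j},\qquad p_j=c/D_{jj}.
\end{equation}
This is Theorem 1(i) of \cite{CDP}, applied to the real vectors $(\mathrm{Re}\,g_j,\mathrm{Im}\,g_j)$.

\section{Transparency for single photons}

Let each of $M=N$ ports receive one photon. The result to be shown is as follows.

\medskip
\noindent{\em Every passive device obeys (\ref{main}). The probability $P_0$ equals either of the two bounds if and only if the device consists of separate 25/25 beam splitters and lossless ports.}
\medskip

The middle term of (\ref{main}) is the probability of no absorption for thermal light with a mean of one photon per port. Single photons are thus never more likely to survive intact than thermal light. Table 1 lists the resulting optima; its last line is derived in the next section.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
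given & greatest $P_0$ & device\\ \hline\hline
integer $\bar K\le N/2$ & $2^{-\bar K}$ & $\bar K$ 25/25 beam splitters,\\
 & & other ports lossless\\ \hline
nonzero eigenvalues $\lambda_i$ & $\prod_i(1+\lambda_i)^{-1}$ & each absorbing mode\\
of $B$, with $N$ free & (supremum) & spread over many ports\\ \hline
$\bar K=N(1-1/m)$, & $(m!/m^m)^{N/m}$ & $N/m$ balanced $m$-ports\\
$m$ dividing $N$ & & \\ \hline
\end{tabular}
\end{center}
{\small Table 1. The greatest probability that $N$ single photons all survive, taken over all passive devices with the given loss.}
\medskip

The second inequality in (\ref{main}) holds because $1+\lambda\ge2^\lambda$ for $0\le\lambda\le1$. The devices named in the statement clearly give equality throughout. It remains to prove that
\begin{equation}
\Delta(B)=\per(1-B)\det(1+B)\le1 ,
\end{equation}
with strict inequality for every other device.

We first estimate an integral. For real $p\ge2$,
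\begin{equation}\label{I}
I(p)=\int_0^\infty\Bigl|1-\frac xp\Bigr|^pe^{-x}dx\le\frac12 ,
\end{equation}
with equality only at $p=2$. The range $x>p$ contributes $e^{-p}\Gamma(1+p)/p^p$. In the remainder put $x=ps$. Integrating the derivative of $(1-s)^pe^{-ps}$ shows that
\[
2p\int_0^1(1-s)^pe^{-ps}ds+p\int_0^1s(1-s)^{p-1}e^{-ps}ds=1 .
\]
Hence $I(p)=\frac12-e^{-p}[L(p)-\Gamma(1+p)/p^p]$, where
\[
L(p)=\frac p2\int_0^1(1-y)y^{p-1}e^{py}dy=\frac12\sum_{k=0}^\infty\frac{p^{k+1}}{k!\,(p+k)(p+k+1)} .
\]
The first two terms of the sum add to $1-2/(p+3+2/p)$, which increases for $p\ge2$, and each later term increases too. On the other hand $\Gamma(1+p)/p^p$ decreases. Its logarithmic derivative is $\psi(1+p)-\ln p-1$, which is negative because the digamma function obeys $\psi(x)<\ln x$. Direct integration gives $I(2)=1/2$, so the square bracket vanishes at $p=2$ and is positive thereafter. This proves (\ref{I}).

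The bound on $\Delta$ is proved by induction on $N$, with $\Delta=1$ for $N=0$. A port with $B_{jj}=0$ has a zero row and column in $B$. It is lossless and can be discarded without changing $\Delta$. Now define
\begin{equation}
C=B(1+B)^{-1},\qquad B/2\le C\le1/2 ,
\end{equation}
so that every $C_{jj}>0$. There are two cases.

{\em Weak loss.} Suppose that $C_{jj}\le1/4$ for every $j$. Expanding the permanent in principal submatrices of $B$ and using Wick's theorem gives
\[
\per(1-B)=\E_B\prod_j(1-|g_j|^2).
\]
We move a Gaussian factor from the integrand into the measure, a step also used in \cite{LO}. In the eigenbasis of $B$ it is immediate that $\det(1+B)\,\E_B[e^{-g^\dagger g}\Phi(g)]=\E_C\Phi(g)$. Therefore
\begin{equation}\label{tilt}
\Delta(B)=\E_C\prod_j(1-|g_j|^2)e^{|g_j|^2}\le\E_C\prod_j\bigl|1-|g_j|^2\bigr|e^{|g_j|^2}.
\end{equation}
Apply (\ref{BL}) with $c=1/2$, so that $p_j=1/(2C_{jj})\ge2$. The variable $x=p_j|g_j|^2$ has density $2e^{-2x}$, so the $p_j$th moment of the $j$th factor is $2I(p_j)$. By (\ref{I}),
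\begin{equation}
\Delta(B)\le\prod_j[2I(p_j)]^{1/p_j}\le1 .
\end{equation}

{\em Strong loss.} Suppose instead that some port, say the first, has $C_{11}>1/4$. Put $b=B_{11}$. If $b=1$ then $\Delta=0$, so let $b<1$. The matrix $R=1-u_1u_1^\dagger$ has eigenvalue $b$ along $u_1$ and eigenvalue 1 in the orthogonal directions. Passivity gives $\sum_{j\ge2}u_ju_j^\dagger\le R$. The vectors $u_j'=R^{-1/2}u_j$, $j\ge2$, are therefore the columns of a passive device with $N-1$ inputs. Since $R^{-1}=1+u_1u_1^\dagger/b$, its absorption matrix is
\[
B'_{jk}=B_{jk}-B_{j1}B_{1k}/b .
\]
The right side vanishes if $j$ or $k$ is 1, so $B'$ bordered with zeros is a rank one perturbation of $B$. The identity $B(1+B)^{-1}B=B-C$ then gives
\begin{equation}\label{det}
\frac{\det(1+B')}{\det(1+B)}=1-\frac{[B(1+B)^{-1}B]_{11}}b=\frac{C_{11}}b .
\end{equation}

Let $|\chi\rangle=\prod_{j\ge2}U_j'|0\rangle$ be the part of the output of the smaller device in which nothing is absorbed, so that $\langle\chi|\chi\rangle=\per(1-B')$. Write $U_1=\sqrt{1-b}\,\hat c^\dagger$ for a normalised mode $c$, and let $\hat n=\hat c^\dagger\hat c$. Because $u_j=R^{1/2}u_j'$, the corresponding output of the original device is $\sqrt{1-b}\,\hat c^\dagger b^{\hat n/2}|\chi\rangle$. Taking its squared norm,
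\[
\per(1-B)\le\kappa\per(1-B'),\qquad\kappa=\max_{n=0,1,2,\dots}(n+1)(1-b)b^n .
\]
Together with (\ref{det}) this gives
\begin{equation}
\Delta(B)\le\frac{\kappa b}{C_{11}}\,\Delta(B').
\end{equation}
If $b\le1/2$ the maximum is at $n=0$, and $\kappa b=b(1-b)\le1/4<C_{11}$. If $b>1/2$ the terms with $n=0$ and $n=1$ are less than $1/2$, and those with $n\ge2$ are at most $[n/(n+1)]^n\le4/9$. Then $\kappa b<b/2\le C_{11}$. In both cases the inductive hypothesis gives $\Delta(B)<1$. This completes the proof of (\ref{main}).

Equality is thus possible only for weak loss. It requires every $p_j=2$, that is $C_{jj}=1/4$. It also requires equality in (\ref{tilt}), so $\prod_j(1-|g_j|^2)$ must be nonnegative throughout the range of $C$. Regard the $g_j$ as linear functions on this range, and suppose that some $g_j$ is proportional to none of the others. Each of the others is then nonconstant on the hyperplane $g_j=1$, so there is a point on it where none of them has modulus 1. Rescaling that point by a real factor close to 1 makes the product take both signs, which is a contradiction.

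Each port $j$ therefore has a partner $k$ with $g_k=e^{i\theta}g_j$. The $2\times2$ submatrix of $C$ for this pair has eigenvalues 0 and $1/2$. As $0\le C\le1/2$, both eigenvectors are eigenvectors of the whole of $C$, and the pair is decoupled from all other ports. Its block in $B$ is a rank one projector with diagonal elements $1/2$. This is the 25/25 beam splitter.

For the second line of Table 1, take $B$ to be a direct sum of blocks $\lambda_iJ_m/m$. A block with eigenvalue $\lambda$ contributes the factor
\[
\int_0^\infty(1-\lambda x/m)^me^{-x}dx\rightarrow\frac1{1+\lambda}\qquad(m\to\infty).
\]
Dominated convergence applies for $x\le m/\lambda$, and the rest of the integral has modulus $e^{-m/\lambda}\lambda^mm!/m^m$. This is an instance of the quantum central limit theorem \cite{CH}.

Two further limits follow at once. Replacing $B$ by $(1-z)B$ shows that the whole generating function lies below the thermal one,
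\begin{equation}
G(z)\le1/\det(1+(1-z)B),\qquad0\le z\le1 .
\end{equation}
Exchanging $A$ and $B$ gives $P_N=\per B\le2^{\bar K-N}$, and so
\begin{equation}
P_0P_N\le2^{-N}
\end{equation}
for every device. The all-or-nothing absorption of a photon pair, $P_0=P_2=1/2$, therefore has no counterpart for larger numbers of single photons. The product $P_0P_N$ reaches its bound only when they are sent in pairs through 25/25 beam splitters.

\section{The lossless lossy multiport}

The comparison with thermal light is special to single photons. The input $|2,2\rangle$ passes the 25/25 beam splitter intact with probability $3/8$, while thermal light of the same intensity does so with probability $1/3$. The optimality of the device itself is more general.

\medskip
\noindent{\em Let $M$ ports receive independent copies of any single-mode state, pure or mixed, and let every $\tau_j=1/m$ for an integer $m$. Then}
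\begin{equation}\label{univ}
G(z)\le G_m(z)^{M/m},\qquad0\le z\le1 ,
\end{equation}
{\em where $G_m$ is the generating function of one balanced $m$-port fed with the same state.}
\medskip

In particular, no device with an even number of ports and 50\% loss at each is more transparent than a bank of 25/25 beam splitters, whatever the common input state.

This follows from a bound for any product input $\rho_1\otimes\dots\otimes\rho_M$ and any $\tau_j>0$. Let $|\alpha)=\exp(\alpha\cdot\hat a^\dagger)|0\rangle$ denote an unnormalised coherent state. For $0\le D\le1$ we have the Gaussian $P$-representation
\[
:\exp[\hat a^\dagger(D-1)\hat a]:\;=\E_D\,|g)(g| ,
\]
both sides having the matrix element $\exp(\alpha^\dagger D\beta)$ between $(\alpha|$ and $|\beta)$. In (\ref{G}), $D=(1-z)A+z$. This is the covariance of $\sqrt{1-z}\,g+\sqrt z\,h$, where $g$ has covariance $A$ and the $h_j$ are independent Gaussians of unit variance. The average over $h$ can be taken port by port. It gives
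\begin{equation}\label{F}
G(z)=\E_A\prod_jF_j(z,g_j),\qquad F_j(z,\alpha)=\E_h\,(\beta|\rho_j|\beta)\ge0 ,
\end{equation}
with $\beta=\sqrt{1-z}\,\alpha+\sqrt z\,h_j$. Passivity is precisely the hypothesis of (\ref{BL}) with $c=1$, so
\begin{equation}\label{H}
G(z)\le H(z)=\prod_j\bigl[\E_A F_j(z,g_j)^{1/\tau_j}\bigr]^{\tau_j}.
\end{equation}
The right side depends on the device only through the $\tau_j$, which are the variances of the $g_j$. For a balanced $m$-port all the $g_j$ coincide, and (\ref{F}) reads $G_m(z)=\E\,F(z,g_1)^m$. Comparison with (\ref{H}) proves (\ref{univ}).

For a number state $|n\rangle$,
\begin{equation}\label{Fn}
F(z,\alpha)=\sum_{k=0}^n\binom nkz^{n-k}(1-z)^k\frac{|\alpha|^{2k}}{k!},
\end{equation}
and so the input $|n_1,\dots,n_M\rangle$ has
\begin{equation}\label{fock}
P_0\le H(0)=\prod_j\frac{\tau_j^{n_j}}{n_j!}\,\Gamma\Bigl(1+\frac{n_j}{\tau_j}\Bigr)^{\tau_j}.
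\end{equation}

For single photons each factor is $\phi(\tau_j)$, where $\phi(\tau)=\tau\,\Gamma(1+1/\tau)^\tau$. The result is then an analogue of Br\`egman's bound for matrices of zeros and ones \cite{Bregman}. Since $\psi'(1+p)=\sum_{k\ge1}(p+k)^{-2}<1/p$,
\[
(\ln\phi)''=\tau^{-3}\psi'(1+1/\tau)-\tau^{-2}<0 .
\]
Jensen's inequality now gives
\begin{equation}\label{phi}
P_0\le\phi(1-\bar K/N)^N .
\end{equation}
(If some $\tau_j=0$ then $P_0=0$.) This is stronger than $2^{-\bar K}$ when the mean loss exceeds 50\%, and it yields the last line of Table 1.

The bounds also apply to lossless interferometers. Choose $r$ output modes and regard the others as the absorber, so that $\tr A\le r$ and $\bar K\ge N-r$. The function $\phi$ is increasing, since $\ln\phi$ is concave and has the positive slope $1-\psi(2)$ at $\tau=1$. The greatest probability of gathering $N$ single photons into $r$ modes is therefore $2^{r-N}$ for $N/2\le r\le N$, and $(m!/m^m)^r$ for $N=mr$. Both values are attained, because the corresponding devices in Table 1 pass exactly $r$ modes.

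Partial distinguishability can raise such a probability in a fixed device \cite{SNC}, but not beyond these values. It replaces $A$ and $B$ by their elementwise products with the matrix of overlaps of the internal states. These products are still positive semidefinite, sum to the identity and have the same diagonals.

\section{Multiphoton interference and nonlinear absorption}

A photon pair at the 25/25 beam splitter has the greatest possible chance of survival, and it also never loses exactly one photon. These two properties are equivalent in general.

\medskip
\noindent{\em For the input $|n_1,\dots,n_M\rangle$, with all $n_j\ge1$ and all $\tau_j>0$, the following are equivalent.}
\begin{itemize}
\item[(a)] {\em The transparency limit (\ref{fock}) is reached.}
\item[(b)] {\em One photon absorption is forbidden, $P_1=0$.}
\item[(c)] {\em The ports divide into uncoupled groups. Within a group $\mu$ the matrix $A$ is a rank one projector with $\tau_j=n_j/N_\mu$, where $N_\mu$ is the number of photons entering the group.}
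\end{itemize}

Instances of the zero in (b) are known as suppression laws for balanced multiports \cite{Tichy} and for unbalanced beam splitters \cite{BS}. The statement here is that (c) lists every such device, and that each is optimally transparent. Some examples, found by expanding (\ref{UV}), are given in Table 2.

\begin{center}
\begin{tabular}{|l|l|c|c|c|c|c|}\hline
input & $\tau_j$ & $P_0$ & $P_1$ & $P_2$ & $P_3$ & $P_4$\\ \hline\hline
$|1,1\rangle$ & $1/2,\,1/2$ & $1/2$ & 0 & $1/2$ & & \\ \hline
$|1,1,1\rangle$ & $1/3,\,1/3,\,1/3$ & $2/9$ & 0 & $1/3$ & $4/9$ & \\ \hline
$|2,1\rangle$ & $2/3,\,1/3$ & $4/9$ & 0 & $1/3$ & $2/9$ & \\ \hline
$|2,2\rangle$ & $1/2,\,1/2$ & $3/8$ & 0 & $1/4$ & 0 & $3/8$\\ \hline
\end{tabular}
\end{center}
{\small Table 2. Absorption probabilities for devices of type (c) with one group.}
\medskip

Suppose first that (a) holds. By (\ref{H}), $P_0+zP_1\le H(z)$, and $P_0=H(0)$, so $P_1\le H'(0)$. The function (\ref{Fn}) is a polynomial, and $H$ may be differentiated under the averages. Consider one port, and put $p=1/\tau$ and $w=|g_j|^2$. At $z=0$ we have $F=w^n/n!$ and $\partial_zF=(nw^{n-1}-w^n)/(n-1)!$. The derivative of $\E F^p$ is therefore proportional to
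\[
\E\,[nw^{np-1}-w^{np}]=\tau^{np-1}\Gamma(np)\,(n-\tau np)=0 .
\]
Thus $H'(0)=0$, and (b) follows.

Suppose next that (b) holds. Creation operators commute, so the output may be treated as an ordinary polynomial, $\prod_j(U_j+V_j)^{n_j}$. The probability $P_k$ vanishes if and only if the part of degree $k$ in the absorber variables vanishes identically. For $k=1$ the condition is
\begin{equation}\label{one}
\sum_jn_jV_j/U_j=0 .
\end{equation}
Group together the ports whose vectors $u_j$ are parallel. In the group $\mu$ write $u_j=\alpha_je_\mu$, with $e_\mu$ a unit vector and $|\alpha_j|^2=\tau_j$. Different groups have poles on different hyperplanes in (\ref{one}), so $\sum_{j\in\mu}(n_j/\alpha_j)v_j=0$ for each group separately. The vector $\xi$ with components $n_j/\alpha_j$ in $\mu$ and zero elsewhere therefore obeys $B\xi=0$, and so
\[
\xi_k=(A\xi)_k=N_\mu u_k^\dagger e_\mu .
\]
For $k$ outside $\mu$ this shows that the groups are orthogonal. For $k$ inside $\mu$ it gives $\tau_k=n_k/N_\mu$. Each block of $A$ has rank one and unit trace, which is (c).

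Finally, if (c) holds, the surviving photons of each group occupy a single mode, and the group contributes $N_\mu!\prod_{j\in\mu}\tau_j^{n_j}/n_j!$ to $P_0$. This is also its contribution to (\ref{fock}), because $n_j/\tau_j=N_\mu$ and the $\tau_j$ of the group sum to one. Hence (a) holds.

It is natural to ask whether a larger device could forbid both one and two photon absorption, and so imitate a three photon absorber. With entanglement this is easy: the state $(|3_c,0_d\rangle+|0_c,3_d\rangle)/\sqrt2$ loses three photons or none at the 25/25 beam splitter. Independent sources cannot produce such a gap anywhere in the distribution.

\medskip
\noindent{\em Let the input be a product state in which the largest photon number present at port $j$ is $n_j<\infty$. Let $N=\sum_jn_j$ and $0<\tau_j<1$. Then}
\begin{equation}\label{gap}
P_k+P_{k+1}>0,\qquad0\le k<N .
\end{equation}

Sectors of different total photon number contribute to $P_k$ without interference, and the highest sector is $|n_1,\dots,n_M\rangle$. It is therefore enough to treat that state. For any vector $\xi$, replace the output and absorber variables by the complex conjugates of the components of $S\xi$ and $B^{1/2}\xi$. This shows that if $P_k=0$, then the coefficient of $z^k$ vanishes in
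\begin{equation}
q(z)=\prod_j\bigl[(A\xi)_j+z(B\xi)_j\bigr]^{n_j}.
\end{equation}

Fix the moduli $|\xi_j|=\delta^{\,j}$ and choose the phases to maximise $\xi^\dagger A\xi$. This is the classical input of the given intensities for which the device is most transparent. Stationarity in each phase makes
\[
\theta_j=\frac{(A\xi)_j}{\xi_j}=\tau_j+\sum_{l\ne j}A_{jl}\frac{\xi_l}{\xi_j}
\]
real. Now let $\delta\to0$. If $A_{jl}\ne0$ for some $l<j$, the smallest such $l$ dominates and $|\theta_j|\to\infty$. Otherwise $\theta_j\to\tau_j$. For small $\delta$, then, no $\theta_j$ equals 0 or 1. Since $q$ is a nonzero multiple of $\prod_j[\theta_j+z(1-\theta_j)]^{n_j}$, it has degree $N$ and all its roots are real and nonzero.

If two consecutive coefficients of $q$ vanished, its $k$th derivative would have a multiple root at the origin. By Rolle's theorem the derivative of a polynomial with only real roots has only real roots, and any multiple root of the derivative is a multiple root of the polynomial. Repeating this $k$ times gives $q(0)=0$, a contradiction. This proves (\ref{gap}). The last line of Table 2 shows that alternate probabilities can all vanish, so isolated zeros cannot be excluded.

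\section{Conclusions}

The 25/25 beam splitter has been shown to be optimal among all passive linear devices. Single photons survive together with probability at most $2^{-\bar K}$, and it is the only absorbing element with which this value is reached. At 50\% loss per port it is also optimal for identical independent inputs in any state, and the balanced $m$-port plays the same part at loss $1-1/m$. For mean losses other than those in Table 1, the bounds (\ref{main}) and (\ref{phi}) still hold, but the exact maximum has not been determined here.

For number states, reaching the transparency limit (\ref{fock}) is equivalent to the absence of one photon absorption. This apparent nonlinearity cannot be raised to higher order. When every port is partly absorbing, and the sources are independent and of bounded photon number, interference never forbids the absorption of two consecutive numbers of photons.

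\end{document}
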